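# Permanent localization by cantori in discontinuous quantum maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum dynamics of a discontinuous twist map with kick strength $k$ and period $T$ is studied between the Shuryak border $k\sim T$ and the cantori border $k\sim T^{-1/3}$. Up to an arbitrarily small loss in the latter exponent, cantori are proved to confine the motion for all times, for most periods. The stationary momentum distribution, measured in units of $\sqrt{k/T}$, converges to an explicit law. In this range the numerically observed scaling of the localization length thus becomes a theorem, which also gives the whole profile.

---

Quantum interference can stop a diffusion that goes on forever in classical mechanics. The standard example is the kicked rotator [1], where diffusion starts only after the KAM circles have broken. If the force is discontinuous, diffusion is observed at any kick strength, slowed down by cantori [2]. Borgonovi [3] found numerically that the quantum motion can nevertheless stay within the principal resonance, and attributed this to the cantori. A small flux, however, only shows that escape is slow. Whether escape happens at all depends on resonances with arbitrarily distant states, which are coupled to the initial state by a power law.

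To settle this point, consider the map
$$\bar p=p-kV'(\theta),\qquad \bar\theta=\theta+T\bar p \pmod{2\pi},\tag{1}$$
where $0\le V\le1$ is periodic and $V'$ has bounded variation. The model of [3] is $V=|\cos\theta|$. Constants depend on $V$ only through a bound on this variation. The sign $\lesssim$ hides a constant times a power of the logarithm of the largest scale in play, while $C$ and $O(\cdot)$ hide no logarithms.

One classical fact is needed: there are many almost invariant circles. They come from truncating Percival's equation for a cantorus [4].

**Lemma 1.** *Let $M\ge2$ be an integer with $kTM^2$ sufficiently small. Let $q\in(2M,4M]$ be prime and $\omega=2\pi a/q$ with $q\nmid a$. There are graphs $p=x+\sigma_s'(\theta)$, $0\le s\le T$, with $\sigma_s$ periodic, which are transported by the free motion and satisfy*
$$|x-\omega/T|+\|\sigma_s'\|_\infty\lesssim kM,\qquad \|\sigma_s^{(r+1)}\|_\infty\lesssim kM^r\ \ (r\ge1),$$
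$$\|\sigma_T'-kV'-\sigma_0'\|_{L^1}\lesssim k/M .$$

*Proof.* Let $h(\varphi)-\varphi$ be a real trigonometric polynomial of degree at most $M$ and mean zero, with $|h'-1|\le1/2$. The Fourier coefficients of $g=V'\circ h$ obey $|g_m|\le C/|m|$. Since $\sum_{m=1}^M\sin^{-2}(m\omega/2)\le CM^2$, the continuous map
$$h\mapsto\varphi+kT\sum_{0<|m|\le M}\frac{g_me^{im\varphi}}{4\sin^2(m\omega/2)}$$
preserves this compact convex set. Let $h$ be a fixed point.

Put $y(\varphi)=[h(\varphi+\omega)-h(\varphi)]/T$ and $h_s=h+sy$. Then $h_s'\ge1/2$. Using also $\sum_{m=1}^M|\sin(m\omega/2)|^{-1}\lesssim M$, we get
$$|y-\omega/T|\lesssim kM,\qquad |y^{(r)}|\lesssim kM^r,\qquad |h_s^{(r)}|\lesssim M^{r-1}\quad(r\ge1).$$
Define $x+\sigma_s'=y\circ h_s^{-1}$. The mean $x$ does not depend on $s$, because $\int yy'=0$. The chain rule gives the first two bounds.

At $\theta=h(\varphi)$ the mismatch $\sigma_T'-kV'-\sigma_0'$ equals $k\big(\sum_{0<|m|\le M}g_me^{im\varphi}-g\big)$. The harmonics $|m|>M$ of $g$ have $L^1$ norm $\lesssim1/M$. The mismatch has mean zero in $\theta$, so $|g_0|\lesssim1/M$ as well. ∎

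The quantized map, with $\hbar=1$ and $n=-i\partial_\theta$, is
$$U=e^{-iTH_0}W,\qquad H_0=n^2/2,\qquad W=e^{-ikV}.\tag{2}$$
As in [3], $\psi_0$ is the state $n=0$. Write $\psi_t=U^t\psi_0$, and let $P(n)$ be the infinite-time average of $|\psi_t(n)|^2$. The size of the principal resonance and the associated pendulum Hamiltonian are
$$\ell=\sqrt{k/T},\qquad H=H_0+\ell^2V .$$

A width of order $\ell$ was found numerically for the smooth rotator [5], and for $V=|\cos\theta|$ when $T<k<T^{-1/2}$ [3,6]. Quasiclassical perturbation theory supports this picture [7]. MacKay and Meiss proposed that a cantorus blocks quantum motion when its flux is below Planck's constant [8]. Casati and Prosen [9] derived from this criterion a cantori border, which in the present variables is $k^3T\sim1$.

The rigorous results I know of concern other questions. Bourgain proved localization for the smooth rotator with weak kicks [10]. Shi and Wen proved it at all couplings for the nearest-neighbour tangent model [11]. Power-law hopping has been treated for quasiperiodic and random potentials [12]. None of these covers the discontinuous map (2) or gives its stationary distribution.

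Do the cantori then hold for an infinite time, even when $k\gg1$? And what is the distribution they confine?

**Theorem.** *Fix $0<\varepsilon\le1/10$. Let $\ell\to\infty$, let $0<T_0\le\ell^{-3/2-\varepsilon}$, and take $T\in[T_0,2T_0]$ and $k=T\ell^2$. Outside a set of $T$ whose relative measure tends to zero, the following limits hold uniformly in $T$, for each bounded continuous $f$.*

*(i) The distribution of the pendulum energy is conserved for all times:*
$$\sup_{t}\Big|\langle\psi_t,f(H/\ell^2)\psi_t\rangle-\int_0^{2\pi}f(V(\theta))\frac{d\theta}{2\pi}\Big|\to0 .$$

*(ii) For $V=|\cos\theta|$ one has $\sum_nP(n)f(n/\ell)\to\int f\rho\,d\xi$, where $\rho$ vanishes for $|\xi|\ge\sqrt2$ and otherwise*
$$\rho(\xi)=\frac2\pi\int_{\xi^2/2}^1\frac{de}{\mathcal T(e)\sqrt{1-e^2}\,\sqrt{1-(e-\xi^2/2)^2}},\qquad 
\mathcal T(e)=\int_{-\sqrt{2e}}^{\sqrt{2e}}\frac{d\xi}{\sqrt{1-(e-\xi^2/2)^2}} .\tag{3}$$

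Since $k^3T=T^4\ell^6$, the theorem covers $T\ll k\le T^{-1/3+\varepsilon'}$ for every $\varepsilon'>0$.

The proof turns the circles of Lemma 1 into quantum barriers whose flux is small in trace norm. Averaging over $T$ then shows that such barriers are never crossed. Trace-class decoupling goes back to Simon and Spencer [13], and parameters are used to remove resonances in [10,11,14]. Until further notice assume $T_0\ge\ell^{-2}$, so that
$$1\le k\le2\ell^{1/2-\varepsilon}.$$

Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms, and $1(\cdot)$ denotes a spectral projection. Spectral sets of a unitary operator refer to the quasi-energy $E$, where $U=e^{-iE}$. Four standard tools will be used.

**(a)** Let $P=1(n>x)$. Peller's inequality [15] states that $\|[P,g]\|_1\le C\sum_j2^j\|g_j\|_{L^1}$, where the $g_j$ are the smooth dyadic frequency pieces of $g(\theta)$. Since $[P,g_j]$ is supported in $|n-x|\le C2^j$,
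$$\|[P,g]\|_1\lesssim\|g'\|_{L^1}+\ell^{-1},\qquad \|[P,\{n-x,g\}]\|_1\lesssim\|g''\|_{L^1}+\ell^{-1},$$
provided the derivative on the right has variation at most a power of $\ell$. Braces denote the anticommutator.

**(b)** If $A,B$ are normal and the sets $S,S'$ are at distance $\delta$, then $\|1_S(A)Q1_{S'}(B)\|\le C\|AQ-QB\|/\delta$ [16].

**(c)** Call $T$ Diophantine if $\operatorname{dist}(qT/4\pi,\mathbb Z)\ge\ell^{-4}q^{-2}$ for all $q\ge1$. This excludes a fraction $O(\ell^{-2})$ of the periods. For such $T$ and $\delta\le1/\ell$, any $\delta^{-C}$ consecutive integers contain an $x$ for which $(Tx,Tx^2/2)$ is within $\delta$ of any prescribed point mod $2\pi$. Here $C$ is absolute. This follows from Weyl's inequality and the Erdős–Turán–Koksma inequality [17].

**(d)** The following is a form of the weak-type resolvent bound for dissipative operators, cf. [18]. Let $Z\ge0$, $\operatorname{Tr}Z^2\le1$ and $\Lambda\ge1$. For $\|D\|<1$ put
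$$G=(1-D)^{-1},\qquad \Phi(D)=\log\big|\det\big(1+Z(2G-1)Z/\Lambda\big)\big|,\qquad \Phi_1=\min(1,\Phi).$$
One has $\operatorname{Re}(2G-1)=G^*(1-D^*D)G\ge0$. Hence $\Phi$ is harmonic along holomorphic families of $D$, and
$$\tfrac12\log\big(1+\|Z(2G-1)Z\|^2/\Lambda^2\big)\le\Phi\le\frac2{\Lambda(1-\|D\|)} .$$
In particular,
$$\Phi\le\tfrac14\quad\Longrightarrow\quad\|ZGZ\|\le\Lambda,\qquad\|GZ\|^2\le\frac{\Lambda}{1-\|D\|^2}.\tag{4}$$
Harnack's inequality gives $|\Phi_1(D)-\Phi_1(D')|\le C\|D-D'\|/(1-\|D\|)$.

We can now construct the barriers. A *cut* of width $d$ at $x$ is an operator $0\le A\le1$ which equals $0$ on $n\le x-d$ and $1$ on $n\ge x+d$. Its *flux* is $\|\Theta_A\|_1$, where $\Theta_A=U^*AU-A$.

**Lemma 2.** *Every interval of length $C\ell^{1+\varepsilon}$ of the positive axis contains a cut $A$ of width $\ell$, at some point $x$, with*
$$\|\Theta_A\|_1\lesssim\ell^{-\varepsilon},\qquad\|[V,A]\|_1\lesssim1,\qquad\|[H_0,A]\|_1\lesssim\ell x .$$

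*Proof.* Apply Lemma 1 with $M=\lceil\ell^{1-\varepsilon}/k\rceil$. The resulting points $x$ have gaps $O(\ell^{1+\varepsilon})$. Set $P_s=e^{i\sigma_s}Pe^{-i\sigma_s}$.

Free transport means that $\partial_s\sigma+x\sigma'+\sigma'^2/2$ is independent of $\theta$. Therefore
$$\big\|\partial_s(e^{isH_0}P_se^{-isH_0})\big\|_1=\tfrac12\|[P,\{n-x,\sigma_s'\}]\|_1\lesssim kM^2 .$$
For the kick,
$$\|WP_TW^*-P_0\|_1\le\|[P,\sigma_T-kV-\sigma_0]\|_1\lesssim k/M .$$
So $P_T$ has flux $\lesssim kTM^2+k/M\lesssim\ell^{-\varepsilon}$. The other two commutators are unitarily equivalent to $[V,P]$ and $[(n+\sigma_T')^2/2,P]$, and (a) bounds them.

The $r$-th derivative of $e^{i\sigma_T}$ is $\lesssim\ell^{(1-\varepsilon)r}$ for every $r$. Compressing $P_T-P$ to $|n-x|<\ell$ therefore changes none of these bounds, and produces a cut. ∎

At very large momenta better cuts are needed. They are obtained by placing cuts in series.

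**Lemma 3.** *There are $C_0$ and $a'=a'(\varepsilon)>0$ with the following property. If $T$ is Diophantine and $N\ge\ell^{C_0}$, every interval of length $\sqrt N$ contains a cut of width $N^{1/4}$ and flux at most $N^{-a'}$.*

*Proof.* Translation by an integer $x$ turns $U$ into $e^{-iTx^2/2}e^{-iTxn}U$. If $|Tx|\le d^{-3}$ mod $2\pi$, it changes the flux of a cut of width $d$ by $O(1/d)$.

We claim that a cut $A_0$ at $0$, of width $d\ge\ell^3$ and flux at most $\eta=d^{-a}$, yields a cut of width $d^{C_2}$ and flux $O(1/d)$. Here $0<a\le1/2$ is fixed, and $C_2$ does not depend on $a$.

Let $d_1=d^{C_1}$ with $C_1\ge8$ large, and let $m=\lceil2/a\rceil+1$. By (c) there are translates $A_j$ of $A_0$ within $d_1/5$ of $jd_1$, for $|j|\le m$, with flux $O(\eta)$. Put
$$\chi_0=A_0,\qquad\chi_j=A_{-j}-A_j,\qquad\Pi_j=1\big(|n|\le(j+\tfrac12)d_1\big),\qquad\Omega=\Pi_m .$$
The Fourier coefficients of $W$ obey $|W_r|\le Ck^2/r^2$. Summing norms of columns or rows shows that $[U,\chi_j](1-\Pi_j)$ and $(1-\Pi_j)[U,\chi_j]$ have trace norm at most $Ck^2d_1^{-1/2}\le d^{-2}$.

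Moreover $\Pi_j=\Pi_j\chi_{j+1}$. Polar decomposition thus gives an operator $Z$ on the range of $\Omega$, with $\operatorname{Tr}Z^2\le1$ and $Z^2\ge1/(Cd_1)$, such that for $j<m$
$$\Omega[U,\chi_j]=\eta ZB_jZ\chi_{j+1}+d^{-2}ZB_j',\qquad\|B_j\|+\|B_j'\|_2\le C .\tag{5}$$

Let $\Lambda=\eta^{-1/2}$ and $G(E)=(1-e^{iE}\Omega U\Omega)^{-1}$. Call $E$ good if $\|ZG(E)Z\|\le\Lambda$. By the mean value property of $\Phi$ and Fatou's lemma, the other $E$ have measure $O(1/\Lambda)$.

Take a $\delta$-net of the circle, with $\delta=d_1^{-5}$, and $\lceil12C_1/a\rceil$ independent uniform shifts $y_i$. By a union bound, the shifts can be chosen so that for each net point $E$ some $E-y_i$ is good. Partition the circle accordingly into sets $S_i$, each a union of arcs of length $O(\delta)$ about such net points. By (c) there are translates $U_i$ of $U$, by integers at most $d^C$, with $\|\Omega(U_i-e^{-iy_i}U)\|\le C\delta d_1$.

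For $1\le j\le m$ and $z=e^{i(E-y_i)}$ one has the identity
$$\chi_j=G(E-y_i)\big(\chi_j(1-zU)-z\Omega[U,\chi_j]\big).$$
Multiply it by $Z$ on the left, and on the right by the spectral projection of $U_i$ on one arc. Then sum the squared Hilbert–Schmidt norms over the arcs of $S_i$. Since $\|ZG\|\le C\Lambda\sqrt{d_1}$, the first term contributes $O(\Lambda\delta d_1^2)$ to the norm. By (5), the numbers $\alpha_j=\|Z\chi_j1_{S_i}(U_i)\|_2$ satisfy
$$\alpha_j\le C\Lambda(\eta\alpha_{j+1}+d^{-2}),\qquad\alpha_m\le1 .$$
Hence $\alpha_1=O(1/d)$, and (5) with $j=0$ gives $\|[U_i,A_0]1_{S_i}(U_i)\|_1=O(1/d)$.

Translating back, we obtain cuts $A^{(i)}$ with $\|\Theta_{A^{(i)}}1_{S_i}(U)\|_1=O(1/d)$ and $\|A^{(i)}-P\|_1\le d^C$, where $P=1(n>0)$. Telescoping separately on each $S_i$ gives
$$\|U^{-r}PU^r-P\|_1=O(r/d+d^C).$$
With $r=\lceil d^{C+1}\rceil$, the operator $\bar A=r^{-1}\sum_{0\le s<r}U^{-s}PU^s$ therefore has flux $O(1/d)$.

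It remains to localize $\bar A$. The difference $\bar A-P$ is a combination of the operators $U^{-s}\Theta_PU^s$, $s<r$, with coefficients at most one. Splitting at $|n|=\sqrt{d'}$ and using $\|[n,U^s]\|\le Cks$, we get
$$\|\Theta_PU^s1(|n|\ge d')\|_1\le Ck^2d'^{-1/4}+Ck^3s/d' .$$
Compressing $\bar A-P$ to $|n|<d'=d^{C_2}$, with $C_2$ large, proves the claim.

Now take $a=\min(\varepsilon/4,1/(2C_2))$. Lemma 2 provides a first cut with $d=\ell^3$, and the claim can be iterated indefinitely. Choose the last $d$ in this sequence with $d^{C_3}\le N$, for a large absolute $C_3$, and translate the cut using (c). ∎

The passage to infinite time is best stated abstractly, since it will be used in two different bases. Let $N\to\infty$ and $L=\log N$, and fix $0<c<1/10$. A length is *admissible* if it is at least $L^{-B}$ for some fixed $B$. A quantity is *negligible* if it is $O(L^{-b})$ for every $b$. All bounds are uniform for each fixed $B$.

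Let $X\ge0$ be self-adjoint with $\operatorname{rank}1(X\le5)=O(N)$. Let $\tau$ range over a unit interval $J$, and write $\mathbb E$ for the average over $J$. Put
$$|||F|||_p=\sup_J\|F\|_p+\int_J\|F'\|_p\,d\tau .$$
We assume:

**(H1)** $U(\tau)=e^{-i\tau X}K(\tau)$, with $K$ unitary and $\|K(\tau)-K(\tau')\|\le N^{-c}|\tau-\tau'|$.

**(H2)** For each $x\in[0,5]$ and admissible $w\le1$ there is a $\tau$-independent *barrier* $0\le A\le1$, equal to $0$ on $X\le x$ and to $1$ on $X\ge x+w$, such that
$$|||\Theta_A|||_1\le\eta:=N^{-c},\qquad|||\Theta_A1(X\notin[x-w,x+2w])|||_2\le\gamma:=N^{-1/2-c}.$$

**Proposition.** *Let $u$ be a $\tau$-independent unit vector whose $X$-spectrum lies in an interval contained in $[0,3]$. Let $\Sigma$ be the spectral projection of $X$ on the points of $[0,4]$ beyond an admissible distance from that interval. Then $\mathbb E\sup_s\|\Sigma U^su\|$ is negligible.*

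*The conclusion also holds for a unitary family $U'$ if $\|\zeta U'-U\zeta\|\le N^{-1-2c}$ for some function $0\le\zeta\le1$ of $X$ which equals $1$ on $[0,4]$.*

*Proof.* Put $\Lambda=N^{c/10}$, and let $\mu_\tau$ be the spectral measure of $U(\tau)$ in $u$. Consider the following statement.

**$\mathcal W(t)$:** Let $\Omega$ project on a half-line of $X$, let $u$ be supported in $[0,3]$ at an admissible distance from that half-line, and let $Z$ be as in (d), all independent of $\tau$. Then
$$\mathbb E\int\Phi_1(e^{iE-1/t}\Omega U\Omega)\,d\mu_\tau(E)\quad\text{is negligible.}$$

By (d), $\mathcal W(1)$ holds. Steps 1–3 show that $\mathcal W(t)$ implies $\mathcal W(t')$ for $t'=\min(tN^{c/5},N^{1+c})$. A bounded number of repetitions then gives $\mathcal W(N^{1+c})$.

*Step 1: little probability crosses a barrier.* Let $m=\lceil1/c\rceil+2$. Let $A$ be a barrier at $x$, lying at least $10mw$ above the support of $u$. Barriers below $u$ are treated symmetrically, using $1-A$.

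Take barriers $A_j$ at $x_j=x-3(m-j)w$, for $1\le j\le m$, with $A_m=A$. Write $\Theta_j=\Theta_{A_j}$, $\Pi_j=1(X\ge x_j-w)$ and $\Omega=\Pi_1$. Then $\Pi_j=\Pi_jA_{j-1}$.

With $F=\Theta_j(1-\Pi_j)$ and any $\tau_0\in J$, define
$$Z_j^2=\frac1\eta\Big(|\Theta_j(\tau_0)|+\int_J|\Theta_j'|\Big)+\frac1\gamma\Big(\frac{FF^*}{\|F\|_2}(\tau_0)+\int_J\frac{F'F'^*}{\|F'\|_2}\Big).$$
Its trace is at most $2$. By Cauchy–Schwarz, for all $\tau\in J$,
$$|\langle v,\Theta_jv'\rangle|\le\|Z_jv\|\big(\eta\|Z_j\Pi_jv'\|+\gamma\|v'\|\big).\tag{6}$$
Let $Z^2$ be the sum of all $\Omega Z_j^2\Omega$, all $\Pi_jZ_j^2\Pi_j$, and $\Omega1(X\le5)/N$, normalized to trace one.

Let $\mathcal G_\tau$ be the set of $E$ for which $\Phi(z\Omega U\Omega)\le1/4$, where $z=e^{iE-1/t}$. By $\mathcal W(t)$, $\mathbb E\mu_\tau(\mathcal G_\tau^c)$ is negligible. Since $U^*A_j=(A_j+\Theta_j)U^*$,
$$A_j=G^*\big(A_j(1-\bar zU^*)-\bar z\,\Omega\Theta_jU^*\big),\qquad G=(1-z\Omega U\Omega)^{-1}.$$

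Let $I$ be an arc within $C/t$ of a point of $\mathcal G_\tau$, and put $\alpha_j=\|ZA_j1_I(U)\|$. The last identity, (4) and (6) give
$$\alpha_j\le C\sqrt{\Lambda/t}+C\Lambda(\eta\alpha_{j-1}+\gamma),\qquad\alpha_1\le1 .$$
Since $t\le N^{1+c}$, it follows that $\alpha_{m-1}\le C\Lambda/\sqrt t$.

Call $v$ *good for $\tau$* if $\|v\|\le1$ and its $U(\tau)$-spectrum lies within $1/t$ of $\mathcal G_\tau$. Choose a sequence $\kappa_s$ with $|\kappa_s|\ge1$ on $[0,t]$, with $\sum|\kappa_s|^2\le Ct$, and with Fourier transform supported in $[-1/t,1/t]$. For good $v$, each vector $\sum_s\kappa_se^{iEs}U^sv$ has its spectrum in an arc $I$ as above. Parseval's identity gives
$$\sum_{0\le s<t}\|ZA_{m-1}U^sv\|^2\le C\Lambda^2 .\tag{7}$$

Next, $\|(1-\Pi_m)\Theta_m(1-\Pi_m)\|\le\|1(X>x)U(1-\Pi_m)\|^2\le\gamma^2$. The last inequality is (H2) for a barrier of width $w/3$ at $x-w/3$.

Let $v$ and $v'$ be good for $\tau$ and $\tau'$. Split both orbits by $\Pi_m$, and apply (6) and (7) on successive time intervals of length $t$. This yields
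$$\sum_{0\le s\le tN^{c/4}}\big|\langle U(\tau)^sv,\Theta_A(\tau)U(\tau')^sv'\rangle\big|\le CN^{c/4}\big(\eta\Lambda^2+\gamma\Lambda\sqrt t+\gamma^2t\big)\le N^{-c/10}.\tag{8}$$

*Step 2: a narrow packet is insensitive to $\tau$.* Let $u$ be supported in $[x_0,x_0+\delta]$, with $\delta$ admissible. Choose barriers $A_-$ inside $[x_0-\delta,x_0-\delta/2]$ and $A_+$ inside $[x_0+3\delta/2,x_0+2\delta]$, narrow enough for Step 1. If $x_0<\delta$, take $A_-=1$. Put $\chi=A_--A_+$ and $\bar U=e^{i\tau x_0}U$. By (H1),
$$\bar U(\tau)^*\chi\bar U(\tau')-\chi=\Theta_\chi(\tau)+O(\delta|\tau-\tau'|).$$

Let $\beta(\tau)$ be $N^{-c/10}$ plus the norm of the part of $u$ outside the intersection of the two sets $\mathcal G_\tau$. Then $\mathbb E\beta$ is negligible. Write $u_s=\bar U(\tau)^su$ and $u_s'=\bar U(\tau')^su$. Telescoping $\langle u_s,\chi u_s'\rangle$ on the good parts, and using (8) and $\chi u=u$, gives for $s\le tN^{c/4}$
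$$\|u_s-\chi u_s\|^2\le C\beta(\tau),\qquad\|u_s-u_s'\|^2\le C\big(\beta(\tau)+\beta(\tau')+s\delta|\tau-\tau'|\big).\tag{9}$$

Let $\bar\mu_\tau$ be the spectral measure of $\bar U(\tau)$ in $u$. Its Fejér mean of order $S$ has density $\|\Psi(E)\|^2/2\pi$, where
$$\Psi(E)=S^{-1/2}\sum_{0\le s<S}e^{iEs}u_s .$$
If $0\le f\le1$ has Lipschitz constant $\lambda$, taking this mean changes $\bar\mu_\tau(f)$ by $O(\lambda L/S)$. Parseval and (9) then give, for $S\le tN^{c/4}$,
$$|\bar\mu_\tau(f)-\bar\mu_{\tau'}(f)|\le C\lambda L/S+C\big(\beta(\tau)+\beta(\tau')+S\delta|\tau-\tau'|\big)^{1/2}.\tag{10}$$

*Step 3: averaging over $\tau$.* Take data $\Omega,u,Z$ for $\mathcal W(t')$, with separation at least $w\le1$. Fix $b\ge1$. Suppose first that $u$ lies in one cell $[x_0,x_0+\delta]$, where $\delta=wL^{-6b}$. Define
$$D_y(\tau,E)=e^{iE-1/t'}e^{-y|X-x_0|}\,\Omega\bar U(\tau)\Omega,\qquad m(y)=\mathbb E\int\Phi_1(D_y)\,d\bar\mu_\tau .$$
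At $y=L^{-2b}$, (d) gives $m(y)\le CL^{2b}/(w\Lambda)$, which is negligible. Halve $y$ until $y\le1/t'$, and then pass to $y=0$. This takes $O(L)$ steps. Let $y>y'$ be two consecutive values.

On the range of $\Omega$ the operator $X-x_0$ has a fixed sign. Hence $h\mapsto\Phi(e^{-ih(X-x_0)}D_{y'})$ extends to a bounded harmonic function on a half-plane. By concavity of $\min(1,\cdot)$,
$$\Phi_1(D_y(\tau,E))\ge\int p(h)\,\Phi_1\big(e^{-ih(X-x_0)}D_{y'}(\tau,E)\big)\,dh,$$
where $p$ is the Poisson kernel of width $y-y'$. Keep only $|h|\le yL^b$, which carries mass $1-O(L^{-b})$.

At $D_{y'}$ the function $\Phi_1$ has Lipschitz constant $O(\lambda)$, where $\lambda=\min(t',1/(yw))$. By (H1), the integrand may therefore be replaced by $\Phi_1(D_{y'}(\tau+h,E))$, with error $O(N^{-c}L^b/w)$.

Integrate against $\bar\mu_\tau$. By (10) with $S=\lceil\lambda L^{b+1}\rceil$, replacing $\bar\mu_\tau$ by $\bar\mu_{\tau+h}$ costs $O(L^{-b})$ on average. The endpoints of $J$ cost the same. Thus $m(y')\le m(y)+O(L^{-b})$, and so $m(0)=O(L^{1-b})$.

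A general $u$ is an orthogonal sum of pieces $u^i$ lying in $O(1/\delta)$ cells. By (9), the vector $\Psi^i$ of each piece, formed with $U$, equals $\chi_i\Psi^i$ up to an $L^2$ error of negligible mean. The number of cells is only a power of $L$, and the $\chi_i$ have bounded overlap. Hence $\|\sum_i\Psi^i\|^2\le C\sum_i\|\Psi^i\|^2$ up to a negligible $L^1$ error. Taking $S=\lceil t'L^{b+1}\rceil$ extends the bound $O(L^{1-b})$ to $u$. Since $b$ is arbitrary, $\mathcal W(t')$ holds.

*Step 4: infinite time.* Take $t=N^{1+c}$. The upper part of $\Sigma$ is dominated by $\chi=A-A'$, where $A$ separates it from $u$ and $A'$ is a barrier at $4$. The lower part is dominated by an operator $\chi=1-A$. Intersect the corresponding sets $\mathcal G_\tau$.

For good $v$, (7) and the last summand of $Z^2$ bound the mean of $\langle\chi\rangle$ over $t$ steps by $C\Lambda^2N/t$. By (8), $\langle\chi\rangle$ varies by $O(N^{-c/10})$ during these steps. Therefore
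$$\|\Sigma v\|^2\le CN^{-c/10}\quad\text{for every good }v .$$
Good vectors remain good under $U$, and $1_{\mathcal G_\tau}(U)u$ differs from $u$ by a vector of negligible mean norm. This proves the first assertion.

For the second, let $\mathcal G'$ be the $1/(2t)$-neighbourhood of $\mathcal G_\tau$. Apply (b) with $Q=\zeta$, using $\zeta u=u$ and $\Sigma\zeta=\Sigma$. The bounds just obtained pass to $\|1_{\mathcal G'^c}(U')u\|$ and $\|\Sigma1_{\mathcal G'}(U')\|$, with an extra error $O(N^{-c})$. ∎

Let us return to the map (2). Put $N_1=\ell^{1+3\varepsilon/2}$. At each scale $N\ge\ell$ set $\tau=TN^2$, and cover the range of $\tau$ by unit intervals with bounded overlap. The constant $c$ will be small, depending only on $\varepsilon$.

Consider first **momenta outside the resonance**, $N\ge N_1$. Take $X=H_0/N^2$ and $K=W$. Then (H1) holds because $\|K'\|\le(\ell/N)^2$.

If $J$ contains a Diophantine period, take a cut for that period and add its mirror image under $n\to-n$. Use Lemma 2 for $N<\ell^{C_0}$ and Lemma 3 otherwise. Such cuts fit into any admissible interval of $X$. Differentiation gives
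$$\Theta_A'=i(\ell/N)^2[V,A+\Theta_A]+iN^{-2}U^*[H_0,A]U .\tag{11}$$
For a cut of width $N^{1/4}$, counting ranks gives $\|[V,A]\|_1=O(N^{1/4})$ and $\|[H_0,A]\|_1=O(N^{3/2})$. With these bounds or those of Lemma 2, Gronwall's inequality proves the first part of (H2).

The Fourier coefficients of $W$ and $WV$ are $O(k/r^2+k^3/|r|^3)$. Their blocks between $X\le x$ and $X\ge x+w$ therefore have Hilbert–Schmidt norm $\lesssim k/N\le2N^{-1/2-\varepsilon}$. Off $[x-w,x+2w]$, each term of $\Theta_A$ and of (11) contains such a block times a bounded operator. This proves the second part of (H2).

The Proposition with $u=\psi_0$ now applies to each shell $N\le|n|\le2N$. The bounds $(\log N)^{-b}$ are summable over dyadic $N$, so
$$\sup_t\|1(|n|\ge N_1)\psi_t\|\to0\quad\text{in probability over }T.\tag{12}$$

Consider next **the resonance and its surroundings**, $\ell\le N\le2N_1$. Take $X=H/N^2$, and write $B_s=e^{-isH_0}Be^{isH_0}$ for any operator $B$. At fixed $\ell$, the operator $K_0(T)=e^{iTH}U$ solves
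$$i\,\partial_sK_0=Y(s)K_0,\qquad K_0(0)=1,\qquad Y(s)=\ell^2e^{isH}(V_s-V)e^{-isH}.\tag{13}$$

Let $R=(1+X)^{-1}$. For admissible $w$, let $B^{\rm off}$ keep only those entries of $B$ in the eigenbasis of $H$ for which the two eigenvalues of $R$ differ by at least $w$. We claim that for $0\le s\le2T_0$
$$\|[R,V_s-V]\|_1\lesssim NT_0+\frac1N,\qquad\|[R,V_s]\|\lesssim\frac1N,\qquad\|V_s^{\rm off}\|_2\lesssim\frac1N .\tag{14}$$

To see this, use $[R,B]=-N^{-2}R[H,B]R$. The outer factors may be replaced by $R_0=(1+H_0/N^2)^{-1}$, since $\|RR_0^{-1}\|\le2$. Writing multiplication by $g$ as an integral of point evaluations gives
$$\|R_0n^ign^jR_0\|_1\le CN^{1+i+j}\|g\|_{L^1},\qquad i,j\in\{0,1\}.$$

Split $V=V^<+V^>$ at frequency $N$, and let $B^\lessgtr=[H_0,V^\lessgtr]$. The functions $(V^>)'$, $(V^<)''$ and $(V^<)''''$ have $L^1$ norms $\lesssim1/N$, $1$ and $N^2$. Also $[H_0,[H_0,g]]=-ng''n+g''''/4$. Hence
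$$\|R_0B^>R_0\|_1\lesssim N,\qquad\|R_0[H_0,B^<]R_0\|_1\lesssim N^3 .$$
Summing $\|[e^{im\theta},(e^{im'\theta})_s]\|\le\min(2,s|mm'|)$ over the harmonics gives
$$\|[V,V_s]\|\lesssim T_0,\qquad\|[V,((V^<)')_s]\|\lesssim NT_0 .$$

Now $[H,V_s]=B_s^<+B_s^>+\ell^2[V,V_s]$, and $B^<_s-B^<=-i\int_0^s[H_0,B^<]_r\,dr$. Together with $\|R\|_2^2\le CN$ and $\|nR\|\le CN$, these facts give the first two bounds in (14). They also give
$$\|[R,V_s]+N^{-2}RB_s^<R\|_2\lesssim1/N,\qquad\|[R,B_s^<]\|_2\lesssim N+k\sqrt N\lesssim N .$$
Dividing the entries twice by the difference of the eigenvalues of $R$ proves the third bound.

The first two bounds in (14) extend, by Fourier representation, to smooth functions of $R$ that vary on admissible scales. The second holds also at larger scales, since it needs only $N\ge\max(\ell,k)$.

To obtain (H1) we remove very high energies from $Y$. Let $N'=T_0\ell^2N^{1+3c}$ and $Q=1(H\le4N'^2)$. Let $K$ solve (13) with generator $\tilde Y=QYQ$, and put $\tilde U=e^{-iTH}K$. We have
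$$\|(V_s-V)Q\|\le C\sum_{m\ne0}m^{-2}\min(1,s|m|N'+sm^2)\lesssim T_0N'+\sqrt{T_0}.\tag{15}$$
Since $kNT_0\le C\ell^{-\varepsilon/2}$, this gives (H1) for $\tilde U$.

Let $\zeta$ be a smooth function of $H/N'^2$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Duhamel's formula and (14) at scale $N'$ give $\|\zeta U-\tilde U\zeta\|\lesssim k/N'\lesssim N^{-1-3c}$.

As barriers take smooth step functions $A$ of $X$. For $\tilde U$,
$$\Theta_A=i\int_0^TK^*[\tilde Y,A]K\,ds,\qquad|||\Theta_A|||_1\lesssim k(NT_0+1/N)\lesssim\ell^{-\varepsilon/2}.$$

For the second part of (H2), let $\chi$ be a smooth function of $X$, equal to $1$ on $[x-w/2,x+3w/2]$ and supported in $[x-w,x+2w]$. On vectors outside the latter interval,
$$[\tilde Y,A]K=[\tilde Y,A](1-\chi)K+[\tilde Y,A][\chi,K].$$
The first term involves only entries between separated energies, and $\|[\chi,K]\|\lesssim k/N$. By (14), both terms integrate to $\lesssim k/N$ in Hilbert–Schmidt norm. Thus (H2) holds for $\tilde U$, and the second assertion of the Proposition applies to $U$.

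We can now **prove part (i)**. For nonreal $z$, the resolvent identity and the boundedness of $V'$ give
$$\big\|\big((H/\ell^2-z)^{-1}-(V-z)^{-1}\big)\psi_0\big\|=O(1/\ell).$$
So the initial law of $H/\ell^2$ approaches that of $V(\theta)$, and we may replace $\psi_0$ by $u=1(H\le2\ell^2)\psi_0$.

Apply the Proposition to $u$ at the scales $N=2\ell,4\ell,\dots$ up to $2N_1$. This excludes, for all times, the energies between $3\ell^2$ and $4N_1^2$. Higher energies are excluded by (12), because (b) gives $\|1(H>4N_1^2)1(|n|<N_1)\|\le C\ell^2/N_1^2$.

Next split $u=u^-+u^+$ at the energy $e\ell^2$, and apply the Proposition to each part at $N=\ell$. For fixed $e$ and $w>0$, uniformly in $t$ and in probability,
$$\|1(H\le(e-w)\ell^2)\psi_t\|\le\|u^-\|+o(1),\qquad\|1(H\ge(e+w)\ell^2)\psi_t\|\le\|u^+\|+o(1).$$
Hence the Lévy distance between the energy laws at times $t$ and $0$ tends to zero. A diagonal argument provides a single exceptional set of periods. This proves (i) for $T_0\ge\ell^{-2}$.

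If $T_0<\ell^{-2}$, apply the case just proved with $\ell_*=T_0^{-1/2}$ and the potential $(\ell/\ell_*)^2V$. The operators $U$ and $H$ are unchanged. So $\psi_t$ stays, up to $o(1)$, in the range of $Q=1(H\le\frac54\ell_*^2)$, where $0\le TH\le5/2$. By (13) and (15),
$$\|QU-e^{-iTH}Q\|\lesssim k\sqrt{T_0}.$$
For $f\in C_c^\infty$ choose $g$ on the circle with $g(e^{-iE})=f(E/k)$ on $[0,5/2]$ and $\sum_r|r||g_r|=O(1/k)$. Then $Qg(U)=Qf(H/\ell^2)+o(1)$. Since $g(U)$ is conserved, (i) holds in this case too.

To **prove part (ii)**, take any sequence of nonexceptional periods. Average the state over $t_\ell$ steps, where $t_\ell T\ell\to\infty$. Choose $t_\ell$ so large that the averaged momentum probabilities are within $\ell^{-3}$ of $P(n)$ for $|n|\le\ell^2$.

Along a subsequence these states have a semiclassical measure $\nu(d\theta,d\xi)$, with $\xi=n/\ell$ and Planck constant $1/\ell$ [19]. Approximating $V$ uniformly by smooth functions and using (i), we find that $\nu$ is a probability measure. Under $\nu$, the energy $e=\xi^2/2+V$ has density $2/(\pi\sqrt{1-e^2})$ on $(0,1)$.

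Consider an observable $g(\theta)b(n/\ell)$, with $g$ smooth and $b\in C_c^\infty$. The free motion changes it by $T\ell\,\xi g'b+o(T\ell)$ in norm. The kick multiplies its kernel, which is concentrated on $|\theta-\theta'|=O(1/\ell)$, by $e^{ik(V(\theta)-V(\theta'))}$. This second change has norm at most $C_bT\ell\|g\|_\infty$. It equals $-T\ell\,gV'b'+o(T\ell)$ if $g$ vanishes near the cusps of $V$.

The time average of the total change is $O(1/t_\ell)=o(T\ell)$. Therefore
$$\Big|\int\xi\,b\,g'\,d\nu\Big|\le C_b\|g\|_\infty ,$$
and $\nu$ solves the stationary Liouville equation of the pendulum away from the cusps.

Let $g'$ be a shrinking bump of height one at a cusp, minus its mean. The inequality shows that $\nu$ has no mass on the cusp lines where $\xi\ne0$. The remaining cusp points have $e=0$, so they carry no mass either.

The rest of the set $0<e<1$ consists of four regions. In each, $(e,\xi)$ are coordinates with $|\xi|<\sqrt{2e}$, and
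$$|\dot\xi|=\sqrt{1-(e-\xi^2/2)^2}.$$
By Liouville's equation, the conditional density of $\xi$ at fixed $e$ is proportional to $1/|\dot\xi|$. Integrating over $e$ gives (3). The limit does not depend on the subsequence, which completes the proof. ∎

In summary, below the cantori border the quantum motion keeps its pendulum energy forever, for most periods, even when $k\gg1$. For $V=|\cos\theta|$, the symmetric interval containing a fraction $\alpha\in(0,1)$ of the stationary probability has half-width
$$(c_\alpha+o(1))\sqrt{k/T},\qquad\text{where}\quad\int_{-c_\alpha}^{c_\alpha}\rho\,d\xi=\alpha .$$
The conditional densities above decrease in $|\xi|$, so the standard deviation of $\rho$ is less than $\sqrt{4/(3\pi)}<0.66$. This is consistent with the numerical fit $\frac12\sqrt{k/T}$ reported in [6].

The convergence proved here is convergence in distribution. It does not control the algebraic tail, and so gives no upper bound on the untruncated second moment used in [3]. The range $T^{-1/3}<k<T^{-1/2}$, where the flux through the cantori is no longer small, is not covered, nor is the regime of dynamical localization above it.

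Finally, for a stadium billiard with deformation $\epsilon_s$ and energy $\mathcal E$, the correspondence used in [3] is $k\sim\epsilon_s\sqrt{\mathcal E}$ and $T\sim1/\sqrt{\mathcal E}$. The range of the Theorem becomes $\epsilon_s^{-1}\ll\mathcal E\le\epsilon_s^{-3+\varepsilon'}$. Up to the loss $\varepsilon'$, the border predicted in [9] for the billiard is thus reached for the associated quantum map.

---

[1] G. Casati, B. V. Chirikov, J. Ford and F. M. Izrailev, Lect. Notes Phys. **93**, 334 (1979).

[2] I. Dana, N. W. Murray and I. C. Percival, Phys. Rev. Lett. **62**, 233 (1989).

[3] F. Borgonovi, Phys. Rev. Lett. **80**, 4653 (1998); chao-dyn/9801032.

[4] I. C. Percival, AIP Conf. Proc. **57**, 302 (1980).

[5] D. L. Shepelyansky, Physica D **8**, 208 (1983).

[6] F. Borgonovi, P. Conti, D. Rebuzzi, B. Hu and B. Li, cond-mat/9807300.

[7] R. E. Prange, R. Narevich and O. Zaitsev, chao-dyn/9802019 and chao-dyn/9807021.

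[8] R. S. MacKay and J. D. Meiss, Phys. Rev. A **37**, 4702 (1988).

[9] G. Casati and T. Prosen, cond-mat/9803340.

[10] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[11] Y. Shi and L. Wen, arXiv:2611.18320.

[12] Y. Shi and L. Wen, arXiv:2310.10514; H. Jiang and Y. Shi, arXiv:2611.02724.

[13] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).

[14] J. S. Howland, Ann. Inst. H. Poincaré Phys. Théor. **50**, 309 (1989).

[15] V. V. Peller, *Hankel Operators and Their Applications* (Springer, 2003), Ch. 6.

[16] R. Bhatia, C. Davis and A. McIntosh, Linear Algebra Appl. **52/53**, 45 (1983).

[17] R. C. Vaughan, *The Hardy–Littlewood Method* (Cambridge, 1997), Ch. 2; M. Drmota and R. F. Tichy, *Sequences, Discrepancies and Applications* (Springer, 1997), Ch. 1.

[18] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. **163**, 343 (2006).

[19] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chs. 5 and 14.
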